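\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ress}{r_{\mathrm{ess}}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Spectral gap and hitting times to balls for local diffeomorphisms}
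\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Ruelle-Perron-Frobenius operator of a $C^1$ local diffeomorphism and a H\"older potential has a spectral gap on a H\"older space. This happens exactly when the equilibrium state for folding entropy is unique, expanding and weakly mixing. No Markov partition, transitivity or smallness of the potential is assumed. We then consider hitting times to balls. In dimension at most two, the gap implies the exponential law around almost every point and along all radii, unless the equilibrium state is a Dirac mass. In every dimension $d\ge3$ this fails, even for uniformly expanding $C^1$ maps.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's recurrence theorem guarantees that typical orbits come back to any set of positive measure, but it does not say when. In a chaotic system one expects the waiting time for a small set, suitably normalized, to be nearly exponential. Proofs usually combine a rate of mixing, obtained from a transfer operator, with some control of the measure near the boundary of the target. For non-uniformly expanding maps this leads to two questions.

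\smallskip
$1$. For which H\"older potentials does the Ruelle-Perron-Frobenius operator have a spectral gap?

\smallskip
$2$. When it has one, are the hitting times to small balls asymptotically exponential?
\smallskip

Oliveira and Viana \cite{OV08} constructed equilibrium states for a robust class of local diffeomorphisms with a Markov partition and potentials of small oscillation. Under a second smallness condition, Varandas \cite{Var08} proved a spectral gap on a space of functions of bounded variation, exponential decay of correlations and the exponential law for cylinders. He asked whether cylinders can be replaced by balls. Uniqueness of equilibrium states was later proved without Markov partitions \cite{VV10} and for hyperbolic potentials \cite{RV17}. A gap on H\"older spaces was obtained by Castro and Varandas \cite{CV13} for potentials with small H\"older variation, and by Afonso, Ramos and Siqueira \cite{ARS19} for hyperbolic potentials subject to additional quantitative conditions.

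Closest to our first result are the works of Bomfim and Fernandes \cite{BF23} on the circle and of Bomfim and Carneiro \cite{BC25} on positively expansive maps. They derive the gap from the expansion of equilibrium states, using the upper bound of Campbell and Latushkin \cite{CL97} for the essential spectral radius. For uniformly expanding maps that radius was computed by Gundlach and Latushkin \cite{GL03}.

For balls, the obstacle is the measure of thin annuli. Pawelec, Urba\'nski and Zdunik \cite{PUZ16} obtained the exponential law along all radii for conformal systems, and along a large set of radii for non-conformal ones. Buczolich and Seuret \cite{BS21} reached all radii in $\R^d$ when the measure has lower dimension greater than $d-1$, and in the Euclidean plane when that dimension is at least $0.89$.

Here we answer the first question for all $C^1$ local diffeomorphisms. If metric entropy is replaced by Ruelle's folding entropy \cite{Rue96}, the Gundlach--Latushkin formula holds with no expansion hypothesis. It leads to a necessary and sufficient condition for the gap. In particular the second smallness condition of \cite{Var08} is not needed for exponential decay of correlations.

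The answer to the second question depends on the dimension. It is positive on every Riemannian surface, with no threshold on the dimension of the measure, and this settles the question of \cite{Var08} for surfaces. It is negative in every dimension $d\ge3$. The counterexample uses approximation by conjugation, in the spirit of Anosov and Katok \cite{AK70}. At infinitely many scales it places part of the measure on a circle and part on the axis of that circle, a variant of Lenz's configuration from the unit distance problem \cite{Erd60}. The map is only $C^1$ and the potential is far from constant. We do not know whether such examples exist for smoother maps, or for the nearly constant potentials of \cite{Var08}.

Section~\ref{s.statement} contains the statements and Section~\ref{s.prelim} the facts we need on folding entropy. The spectral gap is treated in Section~\ref{s.gap}, the exponential law in Section~\ref{s.hitting} and the counterexample in Section~\ref{s.example}.

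\section{Statement of the Results}\label{s.statement}

\subsection{Setting}

Let $M$ be a smooth closed connected Riemannian manifold of dimension $d$, let $f:M\to M$ be a $C^1$ local diffeomorphism, and let $\phi:M\to\R$ be $\beta$-H\"older, $0<\beta\le1$. We fix $\Lambda\ge2$ bounding $\|Df\|$ and $\|Df^{-1}\|$, and write
$$
S_n\phi=\sum_{j<n}\phi\circ f^j,\qquad \ell_n(x)=\log\|Df^n(x)^{-1}\|.
$$
For $0<\al\le\beta$, $C^\al$ is the space of complex $\al$-H\"older functions with norm $\|u\|_\al=\|u\|_\infty+|u|_\al$.

A set $Z$ is \emph{backward invariant} if $f^{-1}(Z)\subset Z$. Let $X_f$ be the set of points all of whose neighborhoods are mapped onto $M$ by some iterate. It is closed and backward invariant, and it is contained in every nonempty closed backward invariant set. The map $f$ is \emph{topologically exact} if $X_f=M$.

\subsection{Equilibrium states and conformal measures}

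For a continuous real function $\psi$ put
$$
\cL_\psi u(x)=\sum_{f(y)=x}e^{\psi(y)}u(y),\qquad \la(\psi)=\lim_n\|\cL_\psi^n1\|_\infty^{1/n}.
$$
We abbreviate $\cL=\cL_\phi$ and $\la=\la(\phi)$. Since $\cL$ is a positive operator on $C(M)$, there is a probability $\nu$, called conformal, with $\cL^*\nu=\la\nu$ \cite{KR48}. Its support is backward invariant.

Given an invariant probability $\mu$, let $p_\mu(y)$ be the conditional probability of $y$ in the finite set $f^{-1}(f(y))$. The \emph{folding entropy} and the \emph{smallest Lyapunov exponent} of $\mu$ are
$$
F(\mu)=-\int\log p_\mu\,d\mu,\qquad \chi(\mu)=-\lim_n\frac1n\int\ell_n\,d\mu .
$$
We call $\mu$ \emph{expanding} if $\chi(\mu)>0$. For ergodic $\mu$ this means that all Lyapunov exponents are positive. An \emph{equilibrium state} maximizes $h_\mu(f)+\int\phi\,d\mu$, and a \emph{folding equilibrium state} maximizes $F(\mu)+\int\phi\,d\mu$. Folding equilibrium states always exist (Lemma~\ref{l.vp}), and $F(\mu)=h_\mu(f)$ for expanding ergodic measures (Lemma~\ref{l.Fh}).

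\subsection{Statement of the main results}

An operator has a \emph{spectral gap} if its spectral radius is an algebraically simple eigenvalue and the rest of its spectrum lies in a smaller disc. We denote by $\ress(\al)$ the essential spectral radius of $\cL$ on $C^\al$.

\begin{maintheorem}\label{t.A}
For every $0<\al\le\beta$,
\begin{equation}\label{e.ress}
\log\ress(\al)=\max\Big\{F(\mu)+\int\phi\,d\mu-\al\chi(\mu):\ \mu\text{ invariant}\Big\}.
\end{equation}
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $\cL$ has a spectral gap on $C^\al$ for some $\al\in(0,\beta]$;
\item[(b)] $\cL$ has a spectral gap on $C^\al$ for all sufficiently small $\al>0$;
\item[(c)] there is a unique folding equilibrium state $\mu$, and it is expanding and weakly mixing.
\end{itemize}
In that case $\mu=h\nu$ for a H\"older function $h\ge0$, and for each small $\al$ there are $C>0$ and $\xi<1$ with
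\begin{equation}\label{e.decay}
\Big|\int\Phi\,(\Psi\circ f^n)\,d\mu-\int\Phi\,d\mu\int\Psi\,d\mu\Big|\le C\xi^n\|\Phi\|_\al\|\Psi\|_{L^1(\nu)} .
\end{equation}
If every folding equilibrium state is supported in $X_f$, in particular if $f$ is topologically exact, then these conditions imply $h>0$ and are equivalent to
\begin{itemize}
\item[(d)] every folding equilibrium state is expanding.
\end{itemize}
\end{maintheorem}

In terms of ordinary equilibrium states we obtain the following.

\begin{maincorollary}\label{c.1}
Suppose that $\phi$ has equilibrium states, and that the ergodic ones are expanding and supported in $X_f$ (the latter is automatic if $f$ is topologically exact). Then the equilibrium state is unique, $\cL$ has a spectral gap on $C^\al$ for all small $\al$, and \eqref{e.decay} holds.
\end{maincorollary}

We now compare with \cite{Var08}. Its conditions (H1) and (H2) provide a Markov partition into open sets $Q_i$ whose closures cover $M$. The map is injective on each $\overline{Q_i}$, and some iterate sends each $Q_i$ onto $M$. It may contract slightly on $q$ of these sets and expands the others. Condition (H3a) is $\sup\phi-\inf\phi<\log\deg f-\log q$. The main theorem of \cite{Var08} needs a further bound (H3b) on this oscillation. It concerns the space $V_\theta$ defined, for a certain $\theta>1/\la$, by the norm
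$$
\|\Phi\|_{V_\theta}=\|\Phi\|_{L^\infty(\nu)}+\sum_{n\ge1}\theta^n\sum_{Q}e^{\sup_QS_n\phi}\osc(\Phi,Q).
$$
Here $Q$ runs over the $n$-cylinders and $\osc$ is the $\nu$-essential oscillation.

\begin{maincorollary}\label{c.2}
Under (H1), (H2) and (H3a) alone, the conclusions of Corollary~\ref{c.1} hold. For every $\theta>1/\la$, \eqref{e.decay} also holds for $\Phi\in V_\theta$, with $\|\Phi\|_{V_\theta}$ in place of $\|\Phi\|_\al$.
\end{maincorollary}

We turn to balls. Let $\tau_B(y)=\inf\{k\ge1:f^k(y)\in B\}$, and let $\mu_B$ be the normalized restriction of $\mu$ to $B$.

\begin{maintheorem}\label{t.B}
Assume that $d\le2$, that $\cL$ has a spectral gap on some $C^\al$, and that $\mu=h\nu$ is not a Dirac mass. There is $\kappa>0$ such that, for $\mu$-almost every $x$ and all sufficiently small $r$, the ball $B=B(x,r)$ satisfies
$$
\sup_{t\ge0}\Big|\mu\Big(\tau_B>\frac t{\mu(B)}\Big)-e^{-t}\Big|\le r^\kappa,\qquad
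\sup_{t\ge0}\Big|\mu_B\Big(\tau_B>\frac t{\mu(B)}\Big)-e^{-t}\Big|\le r^\kappa .
$$
\end{maintheorem}

If $h>0$ and $\deg f\ge2$ then $p_\mu<1$, so $\mu$ is not a Dirac mass. Hence Theorem~\ref{t.B} applies to all surface maps in Corollary~\ref{c.2}. The restriction on the dimension cannot be removed.

\begin{maintheorem}\label{t.C}
Let $d\ge3$. There are a $C^1$ expanding map $f$ of the flat torus $\T^d$, arbitrarily $C^1$-close to $x\mapsto2x$, and a H\"older potential whose equilibrium state $\mu$ satisfies
$$
\limsup_{r\to0}\ \sup_{t\ge0}\Big|\mu\Big(\tau_{B(x,r)}>\frac t{\mu(B(x,r))}\Big)-e^{-t}\Big|>0
$$
for all $x$ in a set of positive $\mu$-measure.
\end{maintheorem}

\section{Preliminaries}\label{s.prelim}

\subsection{The variational principle}

Variational principles for $\la(\psi)$ are known \cite{ABL11,WZ21}. We include a proof because we need a version for subsets.

\begin{lemma}\label{l.vp}
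The function $F$ is upper semicontinuous. For continuous $\psi$,
$$
\log\la(\psi)=\max_\mu\Big\{F(\mu)+\int\psi\,d\mu\Big\}.
$$
If $Z\neq\emptyset$ is closed and backward invariant, some invariant $\mu$ supported in $Z$ satisfies $F(\mu)+\int\psi\,d\mu\ge\limsup_n\frac1n\log\max_Z\cL^n_\psi1$.
\end{lemma}

\begin{proof}
The conditional probability of $y$ in $f^{-n}(f^n(y))$ is $\prod_{j<n}p_\mu(f^j(y))$. Jensen's inequality on each fiber gives, for continuous $a$,
\begin{equation}\label{e.jensen}
nF(\mu)+\int a\,d\mu\le\int\log\sum_{f^n(y)=x}e^{a(y)}\,d\mu(x).
\end{equation}
Taking $a=S_n\psi$ shows that $F(\mu)+\int\psi\,d\mu\le\log\la(\psi)$. We also have
\begin{equation}\label{e.DV}
F(\mu)=\inf_{u\in C(M,\R)}\int(\log\cL_u1-u)\,d\mu .
\end{equation}
One inequality is \eqref{e.jensen} with $n=1$. For the other, approximate $\max\{\log p_\mu,-K\}$ by continuous functions, boundedly and almost everywhere for the measure $\int\sum_{f(y)=x}\delta_y\,d\mu(x)$, and let $K\to\infty$. Upper semicontinuity follows from \eqref{e.DV}.

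Let $x_n$ maximize $\cL_\psi^n1$ on $Z$, and let $\sigma_n$ be the probability on $f^{-n}(x_n)$ with weights proportional to $e^{S_n\psi}$. For continuous $u$, the weights $\exp S_n(u-\log\cL_u1\circ f)$ form another probability on this set. Nonnegativity of relative entropy gives
$$
\log\cL^n_\psi1(x_n)\le\int S_n(\psi-u+\log\cL_u1\circ f)\,d\sigma_n .
$$
Let $\mu$ be a limit of $\frac1n\sum_{j<n}f^j_*\sigma_n$ along a subsequence realizing the $\limsup$. It is invariant and supported in $Z$, and \eqref{e.DV} gives the last claim. The case $Z=M$ completes the proof.
\end{proof}

\begin{lemma}\label{l.drop}
(i) If $\psi$ is continuous and $\int\psi\,d\mu<0$ for all folding equilibrium states $\mu$, then $\la(\phi+t\psi)<\la$ for all small $t>0$.

(ii) If all folding equilibrium states are expanding, there is $N$ such that $\int\ell_N\,d\mu<0$ for all of them.
\end{lemma}

\begin{proof}
If $\la(\phi+t\psi)\ge\la$, a maximizing measure for $\phi+t\psi$ gives $\psi$ a nonnegative integral. As $t\to0$ these measures accumulate on folding equilibrium states of $\phi$. This proves (i). For (ii), the folding equilibrium states form a compact set, on which the continuous functions $2^{-k}\int\ell_{2^k}\,d\mu$ decrease to $-\chi(\mu)<0$.
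\end{proof}

\subsection{Folding entropy and metric entropy}

\begin{lemma}\label{l.Fh}
We have $F(\mu)\le h_\mu(f)$, with equality if $\mu$ is ergodic and expanding.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be a finite partition into sets of small diameter and $\mathcal B$ the Borel $\sigma$-algebra. Then $F(\mu)=H_\mu(\mathcal P\mid f^{-1}\mathcal B)\le h_\mu(f)$, with equality if $\mathcal P$ generates.

Let $\mu$ be ergodic and expanding. Choose $N$ and $\delta$ so that $\psi(x)=\sup_{B(x,\delta)}\ell_N$ has negative integral. If $\mathcal P$ is fine enough and $x,y$ have the same itinerary, then
$$
d(f^jx,f^jy)\le e^{\psi(f^jx)}d(f^{j+N}x,f^{j+N}y)\quad\text{for all }j .
$$
For almost every $x$ we have $S_n\psi(x)\to-\infty$, so the sums along some residue class modulo $N$ are unbounded below. Hence $f^i(x)=f^i(y)$ for some $i<N$, and $x=y$ by local injectivity. Thus $\mathcal P$ generates.
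\end{proof}

\section{Spectral gap for the Ruelle-Perron-Frobenius operator}\label{s.gap}

\subsection{The essential spectral radius}

\begin{proof}[Proof of \eqref{e.ress}]
Put $W_n=\max_x\sum_{f^n(y)=x}e^{S_n\phi(y)+\al\ell_n(y)}$. If $x'$ is close enough to $x$, depending on $n$, their $f^n$-preimages can be paired so that $d(y,y')\le2e^{\ell_n(y)}d(x,x')$. Since $S_n\phi$ is $\al$-H\"older, we get the Lasota-Yorke inequality
$$
\|\cL^nu\|_\al\le2W_n\|u\|_\al+C_n\|u\|_\infty .
$$
The inclusion $C^\al\subset C(M)$ is compact, so Hennion's theorem \cite{Hen93} gives $\ress(\al)\le\liminf W_n^{1/n}$.

For the reverse inequality, fix $n$ and a point $x$ attaining $W_n$. Some vector $v$ of an orthonormal basis of $T_xM$ satisfies
$$
\sum_{f^n(y)=x}e^{S_n\phi(y)}|Df^n(y)^{-1}v|^\al\ge W_n/d .
$$
For $0<t\le1$ let $u_t=\min\{t,\dist(\cdot,f^{-n}(x))\}^\al$. Then $\|u_t\|_\al\le2$ and $\cL^nu_t(x)=0$. As $s\downarrow0$, the quotient $s^{-\al}\cL^nu_t(\exp_xsv)$ tends to the sum above. Also $\cL^nu_t\to0$ uniformly as $t\to0$. Therefore
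$$
\liminf_{t'\to0}\|\cL^n(u_t-u_{t'})\|_\al\ge W_n/d\quad\text{for every }t .
$$
If $\mathcal K$ is a compact operator, then $\mathcal Ku_t$ is Cauchy along some sequence $t\to0$. Hence $4\|\cL^n-\mathcal K\|\ge W_n/d$. Nussbaum's formula $\ress=\lim_n(\inf_{\mathcal K}\|\cL^n-\mathcal K\|)^{1/n}$ \cite{Nus70} now shows that $\ress(\al)=\lim W_n^{1/n}$.

By \eqref{e.jensen} with $a=S_n\phi+\al\ell_n$, the left side of \eqref{e.ress} is at least the right side. On the other hand $\ell_n$ is subadditive. Cutting an orbit into blocks of length $N$ and averaging over the $N$ possible starting positions gives $\ell_n\le\frac1NS_n\ell_N+C_N$. Hence
\begin{equation}\label{e.upper}
\ress(\al)\le\la(\phi+\al\ell_N/N).
\end{equation}
Apply Lemma~\ref{l.vp} and let $N=2^k\to\infty$. The functions being maximized are upper semicontinuous on a compact set and decrease in $k$. So their maxima converge to the maximum of their limit, which is the right side of \eqref{e.ress}.
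\end{proof}

Eigenvalues of $\cL$ have modulus at most $\la$, and $\|\cL^n1\|_\al\ge\|\cL^n1\|_\infty$. Thus the spectral radius on $C^\al$ is $\max\{\la,\ress(\al)\}$.

\subsection{Spectral gap and decay of correlations}

The next lemma takes the place of transitivity.

\begin{lemma}\label{l.Z}
Suppose that all folding equilibrium states are expanding and supported in a closed backward invariant set $Z$. If $u$ is H\"older and vanishes on $Z$, then $\la^{-n}\|\cL^nu\|_\infty\to0$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{l.drop}(ii), let $D=\dist(\cdot,Z)$, and define the continuous function
$$
\psi(y)=\max\{\ell_N(z):d(z,y)\le\Lambda^ND(f^Ny)\}.
$$
A shortest path from $f^N(y)$ to $Z$ lifts under $f^N$ to a path from $y$ to $Z$, of length at most $\Lambda^ND(f^Ny)$. Therefore $D\le e^\psi D\circ f^N$. Similarly $D\le\Lambda D\circ f$. Averaging over blocks as above gives $D\le C\exp(S_n\psi/N)$ for all $n$.

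For small $t>0$ we have $|u|\le CD^t$, so $|\cL^nu|\le C\cL^n_{\phi+t\psi/N}1$. Finally $\psi=\ell_N$ on the support of each folding equilibrium state, and Lemma~\ref{l.drop}(i) applies.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.A}]
Subtracting a constant from $\phi$, assume $\la=1$. We start with a remark. If $h\ge0$ is continuous, $\cL h=h$ and $\int h\,d\nu=1$, then $\mu=h\nu$ is invariant and $p_\mu=e^\phi h/(h\circ f)$ almost everywhere. The coboundary $\log h-\log h\circ f=\log p_\mu-\phi$ is integrable, so it has zero mean. Hence $F(\mu)+\int\phi\,d\mu=0$, and $\mu$ is a folding equilibrium state.

\emph{(a) implies (c).} The gap forces $\ress(\al)<1$. By \eqref{e.ress}, every folding equilibrium state is expanding. The operators $\cL^n$ converge exponentially fast to the projection $u\mapsto h\int u\,d\nu$, where $h=\lim\cL^n1\ge0$. The identity
\begin{equation}\label{e.dual}
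\int\Phi\,(\Psi\circ f^n)\,d\mu=\int\cL^n(h\Phi)\,\Psi\,d\nu
\end{equation}
gives \eqref{e.decay}, so $\mu=h\nu$ is mixing. For Lipschitz $\psi$, perturbation theory of a simple eigenvalue shows that $t\mapsto\log\la(\phi+t\psi)$ is differentiable at $0$. By Lemma~\ref{l.vp}, its derivative equals $\int\psi\,d\mu'$ for every folding equilibrium state $\mu'$. So $\mu'=\mu$.

Clearly (b) implies (a) and (c) implies (d). It remains to prove (b), assuming either (c), or (d) together with the hypothesis on $X_f$.

\emph{The leading eigenfunction.} In both cases \eqref{e.upper} and Lemma~\ref{l.drop} give $\ress(\al)<1$ for all small $\al$. Also $\supp\nu$ carries all folding equilibrium states. Under (c) this follows from Lemma~\ref{l.vp}, since $\max_{\supp\nu}\cL^n1\ge1$. Under (d) it holds because $\supp\nu\supset X_f$. By Lemma~\ref{l.Z},
\begin{equation}\label{e.star}
\text{no eigenfunction with eigenvalue of modulus $1$ vanishes on }\supp\nu .
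\end{equation}
The resolvent $R(z)$ is meromorphic in $|z|>\ress(\al)$, and equals $\sum_nz^{-n-1}\cL^n$ for $|z|>1$. For real $z>1$ we have $R(z)1\ge0$ and $\int R(z)1\,d\nu=(z-1)^{-1}$. So $R(z)1$ has a pole at $1$, of some order $k\ge1$. The function $h=\lim_{z\downarrow1}(z-1)^kR(z)1$ is nonzero and nonnegative, and $\cL h=h$. By \eqref{e.star} it has positive $\nu$-integral. Thus $k=1$ and $\int h\,d\nu=1$.

If $|\omega|=1$ and $z>1$, then $|R(\omega z)u|\le\|u\|_\infty R(z)1$. Hence all poles of $R$ on the unit circle are simple, and the corresponding eigenvalues are semisimple. It remains to show that $\cL u=\omega u$, with $u\neq0$ and $|\omega|=1$, forces $\omega=1$ and $u\in\mathbb Ch$. The last inequality gives $|u|\le\|u\|_\infty h$, so $w=u/h$ is bounded on $\{h>0\}$.

\emph{Case (c).} By the remark, $h\nu=\mu$. From \eqref{e.dual} we get $\int w\,(\bar w\circ f)\,d\mu=\omega\int|w|^2d\mu$, and so $w=\omega\,w\circ f$ almost everywhere. By weak mixing $w$ is almost everywhere a constant $c$, and $c=0$ unless $\omega=1$. Then $u-ch$ vanishes on $\supp\nu$, and \eqref{e.star} gives $u=ch$.

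\emph{Case (d).} The set $\{h=0\}$ is closed and backward invariant. If it were nonempty it would contain $X_f$, and Lemma~\ref{l.Z} would give $h=0$. So $h>0$. Let $x$ maximize $|w|$. The number $\omega^nw(x)$ is an average, with positive weights, of the values of $w$ on $f^{-n}(x)$. So all these values equal $\omega^nw(x)$. Each $z\in X_f$ is the limit of a sequence $y_n\in f^{-n}(x)$, whence $w(z)=\lim\omega^nw(x)$. It follows that $\omega=1$ and that $u-w(x)h$ vanishes on $X_f$. By Lemma~\ref{l.Z} it vanishes identically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.1}]
By Lemma~\ref{l.Fh}, an ergodic equilibrium state $\mu$ satisfies
$$
\Ptop(f,\phi)=F(\mu)+\int\phi\,d\mu\le\log\la\le\Ptop(f,\phi).
$$
So $\mu$ is a folding equilibrium state, and every folding equilibrium state is an equilibrium state. The ergodic components of an equilibrium state are equilibrium states. Hence (d) and the hypothesis on $X_f$ hold, and Theorem~\ref{t.A} applies.
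\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.2}]
We use the following results of \cite{OV08}, recalled in \cite[Sections 2.2 and 3.1]{Var08}. There is a unique equilibrium state $\mu$. There is $c>0$ such that, for $\mu$-almost every $x$ and infinitely many $n$, the point $x$ lies in the closure of an $n$-cylinder of diameter at most $Ce^{-cn}$ on which $S_n\ell_1\le-cn$. Thus $\mu$ is expanding. Every cylinder is mapped onto $M$ by an iterate, so $\supp\mu\subset X_f$. Corollary~\ref{c.1} applies, and $h>0$.

Normalize $\la=1$ and let $Z=M\setminus\bigcup Q_i$. Then $f(Z)\subset Z$. Indeed, if $z\in\partial Q_i$ and $f(z)\in Q_j$, then $f(Q_i)\supset Q_j$, which contradicts injectivity on $\overline{Q_i}$. Every backward orbit meets $Q_1$, so $\mu(Q_1)>0$. Take a continuous $\psi\ge0$ supported in $Q_1$ with $\int\psi\,d\mu>0$. By Lemma~\ref{l.drop}(i), for small $t>0$ the measure $\nu(S_n\psi=0)\le\|\cL^n_{\phi-t\psi}1\|_\infty$ decays exponentially. Points $\delta$-close to $Z$ avoid $\supp\psi$ for a time of order $\log(1/\delta)$. So the $\delta$-neighborhood of $Z$ has $\mu$-measure at most $C\delta^\gamma$, for some $\gamma>0$.

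Let $\Phi$ be real with $\|\Phi\|_{V_\theta}\le1$. Let $\Phi_k$ be constant on each $k$-cylinder $Q$, equal there to an essential value of $\Phi$, and zero elsewhere. Then $|\cL^k(h(\Phi-\Phi_k))|\le C\theta^{-k}$ $\nu$-almost everywhere. The boundaries of the $k$-cylinders lie in $\bigcup_{j<k}f^{-j}(Z)$. So $\Phi_k$ lies between two bounded $C/\delta$-Lipschitz functions whose $\mu$-integrals differ by at most $Ck(\Lambda^k\delta)^\gamma$. Positivity of $\cL$ and the gap give, for $n\ge k$,
$$
\Big\|\cL^n(h\Phi)-h\int\Phi\,d\mu\Big\|_{L^\infty(\nu)}\le C\big(\theta^{-k}+k(\Lambda^k\delta)^\gamma+\xi^n/\delta\big).
$$
Take $\delta=\xi^{n/2}$ and $k=\lfloor\vep n\rfloor$ with $\vep$ small, and use \eqref{e.dual}.
\end{proof}

\section{Exponential distribution of hitting times}\label{s.hitting}

We assume the hypotheses of Theorem~\ref{t.B} and normalize $\la=1$. Fix $\rho_0>0$ such that $f^n$ is injective on every set of diameter at most $\rho_0\Lambda^{-n}$.

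\begin{lemma}\label{l.short}
There is $\vartheta<1$ such that, whenever $f^n$ is injective on $A$ and $k\ge n$,
\begin{equation}\label{e.short}
\mu(A\cap f^{-k}(A'))\le C\vartheta^n\nu(A')\quad\text{for all Borel sets }A'.
\end{equation}
In particular $\mu(B(x,r))\le Cr^\gamma$ for some $\gamma>0$ and all $x,r$.
\end{lemma}

\begin{proof}
Suppose that an invariant measure gives $\phi$ a nonnegative integral. By Lemma~\ref{l.vp} it is then $\mu$, and $F(\mu)=0$. So $p_\mu=1$, and $u=(\cL^n(hu)/h)\circ f^n$ almost everywhere for every H\"older $u$. The right side tends to $\int u\,d\mu$ in $L^1(\mu)$, so $\mu$ is a Dirac mass. This is excluded.

Hence $e^{S_n\phi}\le C\vartheta^n$ for some $\vartheta<1$, and $\cL^n(h1_A)\le C\vartheta^n$. The powers of $\cL$ are bounded in the supremum norm, so \eqref{e.short} follows from \eqref{e.dual}. For the last claim take $A'=M$.
\end{proof}

The dimension enters only through the next result. It does not use the dynamics, and it applies to any probability with $\mu(B(x,r))\le Cr^\gamma$. Put $A(x,r,\delta)=\{y:|d(x,y)-r|\le\delta\}$.

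\begin{proposition}\label{p.annuli}
Let $d\le2$. There is $r_0>0$ such that, for $\mu$-almost every $x$ and all small $\delta$,
$$
\sup_{0<r\le r_0}\mu(A(x,r,\delta))\le C\delta^{\gamma/20}.
$$
\end{proposition}

\begin{proof}
For $d=1$ an annulus consists of two intervals, so let $d=2$. We first extend a familiar bound for Euclidean annuli. We claim that if $r_0$ is small, $r,r'\le r_0$ and $d(x,x')\ge\rho=\sqrt\delta$, then $A(x,r,\delta)\cap A(x',r',\delta)$ is covered by two balls of radius $C\sqrt{\delta/\rho}$.

We may assume that the intersection is nonempty, so that everything lies in a small convex ball. Let $y(t)=\exp_x(re^{it})$, where the direction $t=0$ points to $x'$, and put $u(t)=d(x',y(t))$. Let $a(t)$ be the angle at $y(t)$ between the directions of $x$ and $x'$. By the Gauss lemma, $|u'(t)|=|y'(t)|\sin a(t)$ for $0<|t|<\pi$.

Consider the distance from $x'$ to the geodesic through $x$ and $y(t)$. Normal coordinates at $x$ show that it is comparable to $d(x,x')|\sin t|$. Normal coordinates at $y(t)$ show that it is comparable to $u(t)\sin a(t)$. Hence $|u'(t)|\ge cr\rho|\sin t|$. So $u$ is monotone on each half circle, and there $\{|u-r'|\le2\delta\}$ is an arc of length at most $Cr\sqrt{\delta/(r\rho)}$. Every point of the intersection is within $\delta$ of one of these two arcs. This proves the claim, and the intersection has measure at most $C\delta^{\gamma/4}$.

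Let $E_\delta$ be the set of $x$ for which the supremum exceeds $\delta^{\gamma/20}$, and let $K=\lceil2\delta^{-\gamma/20}\rceil$. If $E_\delta$ contained $K$ points at mutual distance at least $\rho$, the union of the corresponding annuli would have measure at least $2-CK^2\delta^{\gamma/4}$. This exceeds $1$ for small $\delta$. So $E_\delta$ is covered by $K$ balls of radius $\rho$, and $\mu(E_\delta)\le C\delta^{\gamma/2-\gamma/20}$. Apply the Borel-Cantelli lemma along $\delta=2^{-n}$ and use monotonicity in $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
We use the criterion of Hirata, Saussol and Vaienti \cite[Section 2]{HSV99}. Both suprema in the theorem are at most $4\mu(B)+c_B(1-\log c_B)$, where $c_B\in[0,1]$ satisfies, for every $N$,
$$
c_B\le\mu_B(\tau_B\le N)+N\mu(B)+\sup_{A}|\mu_B(f^{-N}A)-\mu(A)|.
$$
Take $N=\lceil(\log r)^2\rceil$. It suffices to bound each term by $C_x$ times a fixed positive power of $r$. For the second term use Lemma~\ref{l.short}.

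For the first term, put $\rho_k=\rho_0\Lambda^{-k}/4$. Cover $M$ by balls $B_i$ of radius $\rho_k$ whose doubles have bounded overlap. By \eqref{e.short},
$$
\mu\{x:d(x,f^kx)<\rho_k\}\le\sum_i\mu(B_i\cap f^{-k}(2B_i))\le C\vartheta^k .
$$
By Borel-Cantelli, almost every $x$ is nonperiodic and satisfies $d(x,f^kx)\ge c_x\Lambda^{-k}$ for all $k\ge1$. If $B$ meets $f^{-k}(B)$, then $d(x,f^kx)\le(1+\Lambda^k)r$. So for small $r$ there is no return before $n=\lfloor\log(1/r)/(3\log\Lambda)\rfloor$, and $f^n$ is injective on $B$. Moreover $h(x)>0$ almost everywhere, so $\nu(B)\le C_x\mu(B)$. Now \eqref{e.short} gives $\mu_B(\tau_B\le N)\le C_xN\vartheta^n$.

For the third term, recall that $\mu(B)\ge r^{d+1}$ for almost every $x$ and all small $r$; this holds for any probability on $M$. Let $\delta=r^{20(d+2)/\gamma}$, and approximate $1_B$ by a $\delta^{-1}$-Lipschitz function that agrees with it outside $A(x,r,\delta)$. By Proposition~\ref{p.annuli} and \eqref{e.decay}, the third term is at most $Cr^{-d-1}(r^{d+2}+\xi^N/\delta)\le Cr$ for small $r$.
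\end{proof}

\section{Failure of the exponential law in higher dimension}\label{s.example}

Let $d\ge3$ and $E(x)=2x$ on $\T^d$. Hitting times now refer to $E$. We fix a Gibbs measure $\mu$ of small dimension and deform the geometry by diffeomorphisms that almost commute with $E$. A first deformation puts most of $\mu$ on parallel segments. A second one bends these segments into circular arcs and their axes. Seen from a point of the axis, the whole arc lies on one sphere. An arbitrarily small third deformation then pushes a chosen part of the arc into the ball.

Maps homotopic to the identity are identified with their lifts to $\R^d$. A \emph{cube of order $n$} is a half-open dyadic cube of side $2^{-n}$.

\subsection{The measure}

Let $\phi_0=-\dist(\cdot,0)$ and let $\mu$ be the equilibrium state of $b\phi_0$ for $E$, with $b$ large. By bounded distortion and the Gibbs property \cite{Bow75}, there is $C_0\ge1$ such that
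\begin{equation}\label{e.gibbs}
C_0^{-1}\mu(Q)\mu(A)\le\mu(Q\cap E^{-n}A)\le C_0\mu(Q)\mu(A)
\end{equation}
for all cubes $Q$ of order $n$ and all Borel sets $A$.

\begin{lemma}\label{l.measure}
For large $b$ the following hold.
\begin{itemize}
\item[(i)] There are sets $G_n$, each a union of at most $C2^{n/4}$ closed cubes of order $n$, with $\mu(G_n)\ge1-C2^{-20n}$.
\item[(ii)] There is $\gamma>0$ such that $\mu(Q\cap S)\le Ct^\gamma\mu(Q)$ for every cube $Q$ of order $n$ and every slab $S$ of width $t2^{-n}$.
\item[(iii)] There is a unit vector $e$ such that, for all large $n$, we have $|\langle e,z-z'\rangle|\ge2^{-n}$ whenever $z,z'\in\R^d$ project into $G_n$ and $\frac14\le|z-z'|\le\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $G_n$ be the closure of the union of the cubes of order $n$ that contain a point with $S_n\phi_0\ge-an$. For any $t>0$ their number is at most $C_t\exp n(ta+\Ptop(E,t\phi_0))$. The pressure is nonnegative and tends to $0$ as $t\to\infty$, because $\delta_0$ is the only invariant measure maximizing $\int\phi_0$. So we can choose $t$, and then $a>0$, to get the stated count. By the Gibbs property the other cubes have total measure at most $C_b2^{dn}e^{-ban}$. Take $b$ large.

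(ii) For a suitable fixed $k$, any slab of width $2^{-n-k}$ misses a subcube of order $n+k$ of any cube of order $n$. By \eqref{e.gibbs} this subcube has relative measure bounded below. Iterate.

(iii) Up to integer translations there are at most $C2^{n/2}$ relevant pairs of cubes. Each pair excludes a set of unit vectors of measure at most $C2^{-n}$. By Borel-Cantelli, almost every $e$ works.
\end{proof}

Write $s(x)=\langle e,x\rangle$ and $W=e^\perp$, and let $\Pi$ be the orthogonal projection onto $W$. The compact sets $\bigcap_{n\ge m}G_n$ have zero length (one-dimensional Hausdorff measure), and their $\mu$-measure tends to $1$.

Let $\psi:\R/\mathbb Z\to[0,1]$ be smooth with mean $\bar\psi\le\frac12$. Let $\upsilon$ be the primitive of $(\psi-\bar\psi)/(1-\bar\psi)$ vanishing at $0$, and put $U_\psi(x)=(\upsilon(x_1),\dots,\upsilon(x_d))$. Then $\|U_\psi\|_\infty\le C\bar\psi$ and $\|DU_\psi\|\le1$. Moreover $DU_\psi(x)=I$ if $\psi(x_i)=1$ for all $i$. Mollifying and then composing with $\id-U_\psi$ gives the following fact.

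\begin{lemma}\label{l.freeze}
Let $A$ be a compact set of zero length in $\T^d$ or $\R$. Any $L$-Lipschitz map from that space to a Euclidean space is a uniform limit of smooth $2L$-Lipschitz maps that are locally constant near $A$.
\end{lemma}

\subsection{Admissible maps and bad centers}

For a diffeomorphism $H$ of $\T^d$ put $R_H(x)=DH(Ex)DH(x)^{-1}$, so that $D(HEH^{-1})\circ H=2R_H$. For $0<\vep<\frac1{10}$ let $\cA_\vep$ be the set of smooth diffeomorphisms $H$, homotopic to the identity, such that
$$
\|H-\id\|_\infty<\vep,\qquad\|R_H-I\|_\infty<\vep,
$$
and $DH=I$ on an open set of $\mu$-measure greater than $1-\vep$. Let $\cV_\vep$ consist of those for which $H-\id$ takes values in $W$. Bars denote uniform closures.

Every $H\in\bar\cA_\vep$ satisfies $|H(2x)-H(2y)|\le3|Hx-Hy|$, and hence
\begin{equation}\label{e.holder}
3^n|Hx-Hy|\ge2^n|x-y|-1\quad\text{for all }n .
\end{equation}
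So $H$ is a homeomorphism with H\"older inverse.

\begin{lemma}\label{l.correct}
Let $\vep<\frac1{20}$ and $H\in\bar\cA_\vep$. If $Z:\T^d\to\R^d$ has supremum norm and Lipschitz constant at most $\vep/100$, then $(\id+Z)\circ H\in\bar\cA_{2\vep}$. The same holds with $\cV$ in place of $\cA$ if $Z$ takes values in $W$.
\end{lemma}

\begin{proof}
We may assume $H\in\cA_\vep$. Take a compact set $A$ of zero length with $\mu(A)>1-\vep$. Replace $Z$ by an approximation from Lemma~\ref{l.freeze} that is locally constant near $H(A)$. The chain rule shows that the resulting map is in $\cA_{2\vep}$.
\end{proof}

For a Borel set $A$ let
$$
\Delta(A)=\sup_{n\ge0}|\mu(\tau_A>n)-e^{-n\mu(A)}|.
$$
This is lower semicontinuous for the distance $\mu(A\triangle A')$. For a homeomorphism $H$ put $B_H(x,r)=H^{-1}B(Hx,r)$, with open balls, and
$$
\Omega_c(H,\vep)=\{x:\Delta(B_H(x,r))>c\text{ for some }r<\vep\}.
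$$
Decreasing $r$ slightly, we may always assume that the sphere is null. So the condition $x\in\Omega_c(H,\vep)$ is open in $(H,x)$ for the uniform topology. By Fatou's lemma, $H\mapsto\mu(\Omega_c(H,\vep))$ is lower semicontinuous.

\begin{lemma}\label{l.defect}
Let $0<a\le1$ and $\mu(A)>0$.
\begin{itemize}
\item[(i)] Suppose $X\subset A$, $\mu(X)\ge a\mu(A)$, $\mu(A)\le a/2$ and $\Delta(A)\le a^2/8$. Then $\mu(\tau_X\le a/\mu(A))\ge a^2/8$.
\item[(ii)] Suppose $Y\cap A=\emptyset$, $\mu(Y)\ge a\mu(A)$ and $\tau_A\le2/\mu(A)$ on $Y$. Then $\max\{\Delta(A),\Delta(A\cup Y)\}>e^{-3/a-5}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $n=\lfloor a/\mu(A)\rfloor$ and $t=n\mu(A)\in[a/2,a]$. Then
$$
\mu(\tau_X\le n)\ge\mu(\tau_A\le n)-n\mu(A\setminus X)\ge at-t^2/2-\Delta(A)\ge a^2/8 .
$$
(ii) Choose $n$ with $t=n\mu(A)\in[3/a,3/a+1]$. If $\tau_{A\cup Y}\le n$, then $\tau_A\le n+\lfloor2/\mu(A)\rfloor$. Hence $e^{-(1+a)t}+\Delta(A\cup Y)\ge e^{-t-2}-\Delta(A)$. The two defects therefore add up to at least $e^{-t-2}(1-e^{-1})$.
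\end{proof}

\subsection{Flattening the measure}

\begin{proposition}\label{p.flat}
For every small $\vep>0$ there are $H\in\bar\cV_\vep$, a compact set $K$ with $\mu(K)>1-\vep$, and $\rho_1>0$ with the following property. If $y,y'\in\R^d$ project into $K$, $|y-y'|\le\frac12$ and $|s(y-y')|\le\rho_1$, then $\Pi Hy=\Pi Hy'$.
\end{proposition}

\begin{proof}
\emph{Step 1: elementary maps.} For large $m$ choose $\psi$ equal to $1$ on the $2^{-m}$-neighborhood of the coordinate projections of $G_m$, with $\bar\psi\le C2^{-3m/4}$ and $|\psi'|\le C2^m$. Put $V_m=\frac1m\sum_{j<m}2^{-j}U_\psi\circ E^j$. Then
$$
\|V_m\|_\infty\le C2^{-3m/4},\qquad\|DV_m\|\le1,\qquad\|D^2V_m\|\le C2^{2m},
$$
and $\|DV_m\circ E-DV_m\|\le2/m$. Moreover $DV_m=I$ on $B(y,2^{-2m})$ whenever $E^jy\in G_m$ for all $j<m$.

Let $m_i=8^im_0$ with $m_0$ large, and $k_i=\id+a_i\Pi V_{m_i}$ with $|a_i|\le\frac13$. These are diffeomorphisms. Consider a composition $k_1\circ\dots\circ k_n$. Its tails $T_i=k_{i+1}\circ\dots\circ k_n$ satisfy $\|T_i-\id\|_\infty\le C2^{-6m_i}$. The matrices $M_i(x)=Dk_i(T_ix)$ therefore satisfy
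$$
\|M_i\|\le\tfrac43,\qquad\|M_i^{-1}\|\le\tfrac32,\qquad\|M_i\circ E-M_i\|\le\frac2{3m_i}+C2^{-4m_i}\le\frac1{m_i}.
$$
From $R_{T_{i-1}}=(M_i\circ E)R_{T_i}M_i^{-1}$ we get $\|R_{T_{i-1}}-I\|\le2\|R_{T_i}-I\|+\frac3{2m_i}$. Hence $\|R_{T_0}-I\|\le1/(4m_0)$, whatever $n$ and the $a_i$ are.

\emph{Step 2: the limit map.} Put $n(m)=n_1+\lceil\frac1{10}\log_2(m+1)\rceil$. Let $K_0$ be the compact set of $y$ such that $E^my\in G_{n(m)}$ for all $m\ge0$, and $E^jy\in G_{m_i}$ for all $i\ge1$ and $j<m_i$. By Lemma~\ref{l.measure}(i), $\mu(K_0)>1-\vep/2$ if $n_1$ and $m_0$ are large. Near $K_0$ the derivative of $k_1\circ\dots\circ k_n$ is $\prod_i(I+a_i\Pi)$.

Let $H_n$ be this composition when all $a_i=-\frac14$. As $H_n$ is $(\frac43)^n$-Lipschitz, these maps converge uniformly to some $H_\infty$. If we compose $H_n$ on the right with $n$ further factors having $a_i=\frac13$, the derivative near $K_0$ becomes $I$. The map itself changes by at most $C(\frac43)^n2^{-6m_n}$. Thus $H_\infty\in\bar\cV_{\vep/2}$ for large $m_0$.

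\emph{Step 3: secants.} Let $y,y'\in\R^d$ project into $K_0$, with $\delta=|y-y'|\in(0,\frac12]$. We claim that
\begin{equation}\label{e.secant}
|s(y-y')|\ge c\,\delta\,(\log_2\tfrac1\delta)^{-1/10},\qquad|\Pi(H_\infty y-H_\infty y')|\le C\delta\,(\log_2\tfrac1\delta)^{-1/8},
\end{equation}
with constants depending on $n_1$ and $m_0$. For the first bound, choose $m$ with $2^m\delta\in(\frac14,\frac12]$ and apply Lemma~\ref{l.measure}(iii) to $2^my$ and $2^my'$ in $G_{n(m)}$.

For the second, let $T_i$ now denote the infinite tails, so that $H_\infty=H_i\circ T_i$. Since $H_\infty$ is Lipschitz down to any fixed scale up to a constant depending on that scale, we may assume $\delta\le2^{-3m_1}$. Let $i$ be the largest index with $\delta\le2^{-3m_i}$. Then $\|T_{i+1}-\id\|_\infty\le C\delta^2$, and so $|T_iy-T_iy'|\le2\delta$. For each $l\le i$, the map $k_{l+1}\circ\dots\circ k_i$ sends the segment $[T_iy,T_iy']$ into $B(y,2^{-2m_l})$. Hence $DH_i=(I-\Pi/4)^i$ on this segment, and
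$$
|\Pi(H_\infty y-H_\infty y')|\le2\delta(\tfrac34)^i\le2\delta\,8^{-i/8}.
$$
Since $\log_2\frac1\delta<24\cdot8^im_0$, the claim follows.

\emph{Step 4: straightening.} In each cube $Q$ of order $n$ consider the closed concentric cube of side $(1-\eta)2^{-n}$. Let $K_Q$ be its intersection with $K_0$, and $K=\bigcup K_Q$. By Lemma~\ref{l.measure}(ii) we can fix $\eta$, independently of $n$, so that $\mu(K)>1-\vep$. Choose $y_Q$ in each nonempty $K_Q$ and define
$$
Z(H_\infty y)=-\Pi(H_\infty y-H_\infty y_Q),\qquad y\in K_Q .
$$
By \eqref{e.secant}, $|Z|\le C2^{-n}n^{-1/8}$. If $\dist(H_\infty y,H_\infty y')<\frac14$, this distance is at least $|s(y-y')|$ for lifts with $|y-y'|\le\frac12$, because $H_\infty$ preserves $s$. So \eqref{e.secant} shows that $Z$ is $Cn^{-1/40}$-Lipschitz on each $H_\infty(K_Q)$. It also shows that different such sets are at distance at least $c\eta2^{-n}n^{-1/10}$.

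Thus $Z$ extends to a map $\T^d\to W$ whose supremum norm and Lipschitz constant tend to $0$ as $n\to\infty$. For large $n$, Lemma~\ref{l.correct} gives $H=(\id+Z)\circ H_\infty\in\bar\cV_\vep$, and $\Pi H$ is constant on each $K_Q$. Finally, if $\rho_1$ is small, the first bound in \eqref{e.secant} forces two points as in the statement to lie in the same $K_Q$.
\end{proof}

\subsection{Circles and their axes}

\begin{proposition}\label{p.stage}
There is $c>0$ such that, for every small $\vep>0$, some $H\in\cA_\vep$ satisfies $\mu(\Omega_c(H,\vep))>c$.
\end{proposition}

\begin{proof}
By lower semicontinuity it suffices to find such an $H$ in $\bar\cA_\vep$. An integer $N\ge100$, depending only on $\mu$ and $d$, is fixed in Step~1. Set
$$
a=\frac1{40NC_0^2},\qquad\eta=\frac{a^3}{8C_0},\qquad\kappa=\frac\eta{160C_0},\qquad c=\min\Big\{e^{-6/\eta-5},\frac{a\kappa}{50}\Big\}.
$$
None of these depends on $\vep$. The other parameters are chosen in the following order.
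\begin{itemize}
\item A large integer $q$. Let $Q_*=(2^{-q},2^{1-q})\times(0,2^{-q})^{d-1}$, $p=\mu(Q_*)$ and $L=\lfloor\kappa/p\rfloor$. Then $L\to\infty$ as $q\to\infty$, and $Q_*\cap E^{-j}Q_*=\emptyset$ for $0<j<q$.
\item A compact cube $Q'\subset Q_*$ with $L\mu(Q_*\setminus Q')$ very small, and a smooth function $\zeta:\T^d\to[0,1]$, compactly supported in $Q_*$ and equal to $1$ near $Q'$.
\item A very small $\vep_1$, and the objects $H,K,\rho_1$ given by Proposition~\ref{p.flat} for $\vep_1$.
\item A very small $\rho>0$.
\end{itemize}
We regard $Q_*$ as a subset of $\R^d$.

\emph{Step 1: the curve.} Let $\sigma=s_*(\mu|_{Q_*})$ and tile $\R$ by intervals $I$ of length $\rho$. We write $kI$ for the concentric interval of length $k|I|$. The intervals with $0<\sigma(5I)\le10\sigma(I)$ carry mass at least $p/2$. Keeping one residue class modulo $5$, we obtain a family $\mathcal I$ of such intervals, of mass at least $p/10$, with the $5I$ disjoint.

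Apply Lemma~\ref{l.measure}(ii) to cubes of diameter in $(\rho/2,\rho]$. It gives $N$ such that every $J\subset I$ of length $\rho/N$ has $\sigma(J)\le\sigma(5I)/1000$. Divide $I\in\mathcal I$ into $N$ equal parts. Each has mass at most $\sigma(I)/100$, so at least $50$ of them have mass at least $\sigma(I)/(2N)$. Choose two of these, $J_I$ and $J_I'$, at distance at least $48\rho/N$. Let $s_I$ be the center of $J_I'$.

Fix orthonormal vectors $e_1,e_2\in W$. This is where $d\ge3$ is used. Choose a smooth $g:\R\to W$ such that, for all $I\in\mathcal I$,
$$
g(s_I+u)=\begin{cases}ue_1,&s_I+u\in J_I,\\-ue_1+\sqrt{\rho^2-2u^2}\,e_2,&s_I+u\in3J_I'.\end{cases}
$$
We can arrange $|g|\le\Lambda_0\rho$ and $|g'|\le\Lambda_0$, with $\Lambda_0$ depending only on $N$. The curve $\Gamma(t)=te+g(t)$ maps $3J_I'$ into a circle and $J_I$ into its axis. Explicitly, for $t\in J_I$ and $t'\in3J_I'$,
\begin{equation}\label{e.lenz}
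|\Gamma(t')-\Gamma(t)|^2=\rho^2+2(t-s_I)^2\in[\rho^2,3\rho^2],\qquad\langle\Gamma(t')-\Gamma(t),e_2\rangle>0 .
\end{equation}
Also $\Gamma(J_I)$ has diameter less than $\rho$.

\emph{Step 2: bending.} Let $v=\zeta\cdot(g\circ s)$ on $Q_*$ and $v=0$ elsewhere. Put $w_j=\min\{j/L,1,3-j/L\}$ and
$$
\Psi=\id+\sum_{j=0}^{3L}w_j2^{-j}v\circ E^j,\qquad H_0=\Psi\circ H .
$$
We claim that $H_0\in\bar\cV_{\vep/2}$. Approximate $H$ by $\tilde H\in\cV_{\vep_1}$. Take a compact set $A\subset Q'$ of zero length with $L\mu(Q_*\setminus A)$ very small. Using Lemma~\ref{l.freeze}, approximate $g$ by a function $\tilde g$ that is locally constant near $s(A)$. Let $\tilde\Psi$ be the corresponding map. In this step the constants in $O(\cdot)$ depend only on $L$, $\zeta$ and $\Lambda_0$. We have
$$
D\tilde\Psi=I+\Xi\otimes e+O(\rho),\qquad\Xi=\sum_jw_j\big(\zeta\cdot(\tilde g'\circ s)\big)\circ E^j ,
$$
where $(\Xi\otimes e)z=s(z)\Xi$. As $\Xi$ takes values in $W$, the inverse of $I+\Xi\otimes e$ is $I-\Xi\otimes e$. So $\tilde\Psi$ is a local diffeomorphism of degree one, hence a diffeomorphism, and
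$$
R_{\tilde\Psi\circ\tilde H}(x)=I+\big(\Xi(\tilde HEx)-\Xi(\tilde Hx)\big)\otimes e+O(\vep_1+\rho).
$$
The vector $\tilde HEx-E\tilde Hx$ lies in $W$ and has length at most $3\vep_1$. The function $\Xi$ is $O(1)$-Lipschitz in the directions of $W$. So we may replace $\tilde HEx$ by $E\tilde Hx$ in this formula. Any orbit visits $Q_*$ at most $3L/q+1$ times in $3L$ steps, $|w_j-w_{j-1}|\le1/L$, and $w_0=w_{3L}=0$. Therefore
$$
|\Xi\circ E-\Xi|\le2\Lambda_0(3/q+1/L),
$$
which is small for large $q$. Finally, suppose that $E^jx\notin Q_*\setminus A$ for all $j\le3L$. Since $\vep_1$ is small and $\tilde H$ preserves $s$, the map $\tilde\Psi$ is a translation near $\tilde Hx$. These $x$ have measure close to $1$, and the claim follows.

\emph{Step 3: clusters.} Let $n'$ be the least order whose cubes have diameter at most $\rho/N$. For $I\in\mathcal I$, let $X_I=Q_*\cap s^{-1}(J_I)$. Let $Y_I$ be the part of $Q_*$ covered by the cubes of order $n'$ that meet $s^{-1}(J_I')$, so that $s(Y_I)\subset3J_I'$.

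A \emph{cluster} is a triple $\fc=(j,Q,I)$, where $L\le j<2L$, $Q$ is a cube of order $j$ and $I\in\mathcal I$. Put
$$
X_\fc=Q\cap E^{-j}X_I,\qquad Y_\fc=Q\cap E^{-j}Y_I,\qquad S_\fc=Q\cap E^{-j}(Q_*\cap s^{-1}(5I)),
$$
and $m_\fc=\mu(S_\fc)$. By \eqref{e.gibbs}, both $X_\fc$ and $Y_\fc$ have measure at least $2am_\fc$. By invariance, $\sum m_\fc\ge Lp/10\ge\kappa/20$. Up to a null set, $Y_\fc$ is a union of cubes of order $j+n'=O(\log\frac1\rho)$, while $m_\fc\le C\rho^\gamma$ by Lemma~\ref{l.measure}(ii). For small $\rho$ we thus have $j+n'\le1/m_\fc$ and $m_\fc\le a/2$.

Let $\cN$ be the set of points that are not in $K$, or whose iterates of order $0,\dots,3L$ visit $Q_*$ twice or visit $Q_*\setminus Q'$. The sets $S_\fc\setminus\cN$ are pairwise disjoint. Since $\mu(Q_*\cap E^{-i}Q_*)\le C_0p^2$ for all $i\ge1$,
$$
\sum_\fc\mu(S_\fc\cap\cN)\le L\big(\vep_1+3LC_0p^2+\mu(Q_*\setminus Q')\big)\le4C_0\kappa^2=\frac{\eta\kappa}{40}.
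$$
From now on we keep only the clusters with $\mu(S_\fc\cap\cN)\le\eta m_\fc$. They satisfy $\sum m_\fc\ge\kappa/40$. Put $X_\fc^\circ=X_\fc\setminus\cN$ and $Y_\fc^\circ=Y_\fc\setminus\cN$. Then $\mu(X_\fc^\circ)\ge am_\fc$, and $X=\bigcup X_\fc^\circ$ has measure at least $a\kappa/40>c$.

On $S_\fc\setminus\cN$ the map $\Pi H$ is constant, by Proposition~\ref{p.flat}. There, only the $j$th term of $\Psi$ acts on $Hy$, with $w_j=1$ and $\zeta=1$. Hence
$$
H_0y=\mathrm{const}+2^{-j}\Gamma(s(E^jy))\quad\text{for }y\in S_\fc\setminus\cN .
$$
Let $x\in X^\circ_\fc$. By \eqref{e.lenz}, the set $H_0(Y_\fc^\circ)$ lies on a sphere centered at $H_0x$, whose radius $r(x)$ is between $2^{-j}\rho$ and $\sqrt3\,2^{-j}\rho$. The set $A(x)=B_{H_0}(x,r(x))$ contains $X_\fc^\circ$ and is disjoint from $Y_\fc^\circ$.

The $H_0$-preimage of the corresponding closed ball lies in $S_\fc$. Indeed, its points are within $O(\vep_1+\rho)$ of $x$ and $E^jx\in Q'$, so they lie in $Q\cap E^{-j}Q_*$. Since $H_0$ preserves $s$, their $E^j$-images lie in $s^{-1}(5I)$. In particular
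$$
am_\fc\le\mu(A(x))\le m_\fc .
$$

\emph{Step 4: choosing a part of each arc.} We find compact sets $Y_\fc'\subset Y_\fc^\circ$ such that
\begin{equation}\label{e.alt}
\max\{\Delta(A(x)),\Delta(A(x)\cup Y_\fc')\}>c\quad\text{for all }x\in X_\fc^\circ .
\end{equation}
If $\Delta(A(x))>a^2/8$ for every $x\in X_\fc^\circ$, take $Y_\fc'=\emptyset$. Otherwise Lemma~\ref{l.defect}(i) gives $\mu(\tau_{X_\fc^\circ}\le1/m_\fc)\ge a^2/8$. By \eqref{e.gibbs},
$$
\mu\big(Y_\fc\cap E^{-j-n'}\{\tau_{X_\fc^\circ}\le1/m_\fc\}\big)\ge C_0^{-1}\cdot2am_\fc\cdot a^2/8=2\eta m_\fc .
$$
After removing $\cN$, we find a compact $Y_\fc'\subset Y_\fc^\circ$ of measure at least $\eta m_\fc/2$ on which $\tau_{X_\fc^\circ}\le2/m_\fc$. Now \eqref{e.alt} follows from Lemma~\ref{l.defect}(ii), with $\eta/2$ in place of $a$.

\emph{Step 5: pushing it into the ball.} Let $Y'=\bigcup Y_\fc'$. For $t>0$ define
$$
H_t=(\id+Z_t)\circ H_0,\qquad Z_t(z)=-t^2\max\{0,1-\dist(z,H_0Y')/t\}\,e_2,
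$$
with $Z_t=0$ if $Y'$ is empty. By Lemma~\ref{l.correct}, $H_t\in\bar\cA_\vep$ for small $t$. Each point outside $Y'$ satisfies $H_ty=H_0y$ for small $t$, and on $Y'$ we have $H_t=H_0-t^2e_2$.

Fix $x\in X_\fc^\circ$, and note that $x\notin Y'$. For small $t$ the points of $Y_\fc'$ enter $B_{H_t}(x,r(x))$, by the second part of \eqref{e.lenz}. The other points of $Y'$ are not in $S_\fc$, so they stay outside. Thus the indicator of $B_{H_t}(x,r(x))$ converges pointwise to that of $A(x)\cup Y_\fc'$ as $t\to0$.

If $\Delta(A(x)\cup Y_\fc')>c$, lower semicontinuity of $\Delta$ gives $x\in\Omega_c(H_t,\vep)$ for all small $t$. If $\Delta(A(x))>c$, the same follows from openness, because $H_t\to H_0$ uniformly. By \eqref{e.alt} and Fatou's lemma,
$$
\liminf_{t\to0}\mu(\Omega_c(H_t,\vep))\ge\mu(X)>c .\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{t.C}}

Fix a small $\vep_0>0$. Starting from $H_0=\id$, we construct diffeomorphisms $H_n=H_{n-1}\circ\Theta_n$, where $\Theta_n\in\cA_{\vep_n}$ is given by Proposition~\ref{p.stage}. Writing $f_n=H_nEH_n^{-1}$, we require that
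\begin{itemize}
\item[(1)] $\|f_n-f_{n-1}\|_{C^1}\le2^{-n}\vep_0$ and $\|H_n-H_{n-1}\|_\infty\le2^{-n}\vep_0$;
\item[(2)] $DH_n=I$ on an open set $O_n$ with $\mu(O_n)>1-c/2$;
\item[(3)] $\mu(\Omega_c(H_n,1/n))>c/2$.
\end{itemize}
All three hold if $\vep_n$ is small enough. For (1), note that $\Theta_nE\Theta_n^{-1}\to E$ in $C^1$ as $\vep_n\to0$, while $H_{n-1}$ is fixed. Next take a compact $A\subset O_{n-1}$ with $\mu(A)>1-c/2$. For small $\vep_n$, the map $H_{n-1}$ is a translation on $B(\Theta_nx,\vep_n)$ for every $x\in A$. This gives (2). It also gives $B_{H_n}(x,r)=B_{\Theta_n}(x,r)$ for $x\in A$ and $r<\vep_n$, which implies (3).

By lower semicontinuity, (3) persists on a closed uniform neighborhood of $H_n$. We take the later $\vep_m$ so small that all later $H_m$ stay in this neighborhood.

Let $H=\lim H_n$ and $f=\lim f_n$. Then $f$ is a $C^1$ expanding map within $\vep_0$ of $E$, and $f\circ H=H\circ E$. Inequality \eqref{e.holder} holds for $H$, so $H$ is a homeomorphism with H\"older inverse. Therefore $\phi=b\phi_0\circ H^{-1}$ is H\"older, and its equilibrium state for $f$ is $H_*\mu$.

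The sets $\Omega_c(H,1/n)$ decrease and have measure greater than $c/2$, so their intersection has measure at least $c/2$. For $x$ in this intersection there are arbitrarily small $r$ with $\Delta(B_H(x,r))>c$. The hitting time of $B(Hx,r)$ for $(f,H_*\mu)$ has the same law as that of $B_H(x,r)$ for $(E,\mu)$. So the upper limit in Theorem~\ref{t.C} is at least $c$ at $Hx$. \qed

\end{document}
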